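# Resolving subcategories of arbitrary gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dequêne and Schoonheere described resolving closures and join-irreducible resolving subcategories for gentle algebras whose quiver is a tree. We solve both problems for every finite-dimensional gentle algebra, of any representation type and any global dimension. Membership in the resolving closure of any set of modules is decided by a tiling rule on strings and bands. Finitely generated resolving subcategories correspond bijectively to pairs consisting of an orthogonal set of stable bricks and a set of cycles of relations. Both results follow from a reduction to torsion-free classes over finitely many auxiliary gentle algebras.

## 1. Introduction

Let $k$ be an algebraically closed field. Algebras and modules are finite-dimensional unless stated otherwise. A full subcategory of $\operatorname{mod}A$ is *resolving* if it contains the projectives and is closed under summands, extensions and kernels of epimorphisms. Write $\operatorname{Res}(\mathcal X)$ for the smallest resolving subcategory containing $\mathcal X$. A resolving subcategory is *finitely generated* if it equals $\operatorname{Res}(X)$ for a single module $X$.

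### Previous results

Takahashi [Ta] gave an inductive construction of $\operatorname{Res}(\mathcal X)$, which need not terminate. In finite global dimension, Auslander and Reiten [AR] matched the contravariantly finite resolving subcategories with cotilting modules. For gentle algebras, the best explicit results I know are due to Dequêne and Schoonheere. All of them assume that **the quiver is a tree**.

- In [DS1] they describe $\operatorname{Res}(X)$, for $X$ indecomposable, by colouring points on a disc. They also prove that the join-irreducible resolving subcategories are exactly the $\operatorname{Res}(X)$ with $X$ indecomposable and non-projective.
- In [DS2] they give an algorithm for the closure of any set of indecomposables, and use it to describe all resolving subcategories.
- In [DS3] they construct the associated tilting modules.

The stated aim of that series is the representation-finite case. Here $A=kQ/I$ is an arbitrary gentle algebra.

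### Sides, words and tilings

Gentleness means that each vertex can be given two *sides*, with the source and target of every arrow attached to sides, so that:

- each side has at most one incoming and at most one outgoing arrow;
- a path of length two is a relation exactly when it enters and leaves its middle vertex through the same side.

Fix such a choice. Write $d_s\colon s\to s+1$ for the arrow leaving the side $s$. If there is none, call $s$ *terminal*. The sides form disjoint directed paths and cycles, called *threads* (compare [AG]). The cyclic threads are the oriented cycles with full relations.

A *word* is a finite or two-sided infinite line of *positions* labelled by vertices. Consecutive positions are joined by a *letter*, which is an arrow of $Q$ pointing left or right. The two letters at a position must use different sides. Isomorphisms of words may reverse the line.

A finite word is a *string*. It has two *ends*, namely the pairs consisting of a position and a side not used there. A periodic infinite word is a *band*. By [BR], the indecomposable modules are the string modules $M(w)$ and the band modules $M(b,\lambda,n)$, where $\lambda\in k^\times$ and $n\ge1$. We fix one oriented representative of each band.

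A subword $u$ is *bottom* if all letters joining it to the rest of the word point into $u$. It is *top* if they all point away from $u$.

A *type* is a set of sides that contains all terminal sides and is closed under $s\mapsto s+1$. For a class of modules $\mathcal X$, let $D(\mathcal X)$ be the smallest type containing the sides of all ends of their string summands.

**Definition.** Let $\mathcal X$ be a set of indecomposables. An *$\mathcal X$-tiling* of a word $w$ is a set of letters, the *cuts*, whose removal leaves finite subwords, the *tiles*. Each tile $u$ must be isomorphic to a bottom subword $u'$ of the word $y$ of a member of $\mathcal X$ or of an indecomposable projective, in such a way that:

> $(\ast)$ If a cut $\alpha$ points into $u$ and the source side of $\alpha$ is not in $D(\mathcal X)$, then $u'$ continues in $y$ by the incoming letter $\alpha$ at the corresponding position.

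### New results

**Theorem A.** Let $A$ be gentle and let $\mathcal X$ be any set of indecomposable modules.

1. $M(w)\in\operatorname{Res}(\mathcal X)$ if and only if both ends of $w$ have sides in $D(\mathcal X)$ and $w$ has an $\mathcal X$-tiling.
2. $M(b,\lambda,n)\in\operatorname{Res}(\mathcal X)$ if and only if some $M(b,\lambda,m)$ lies in $\mathcal X$, or $b$ has a periodic $\mathcal X$-tiling with cuts pointing in both directions.

Write $\underline{\operatorname{Hom}}$ for maps modulo those factoring through projectives. An *$\Omega$-semibrick* is a finite, possibly empty, set $\{X_1,\dots,X_r\}$ of isomorphism classes of indecomposables of finite projective dimension such that
$$\underline{\operatorname{End}}(X_i)=k,\qquad \underline{\operatorname{Hom}}(X_i,X_j)=0\ \ (i\ne j),\qquad \underline{\operatorname{Hom}}(X_i,\Omega^mX_j)=0\ \ (m\ge1,\text{ all }i,j).$$
For $r=1$ we speak of an *$\Omega$-brick*. For a set $T$ of cyclic threads, let $\mathcal G_T$ be the resolving closure of the modules $A\alpha$, where $\alpha$ runs over the arrows of those threads.

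**Theorem B.** Let $A$ be gentle.

1. The map $(\mathcal S,T)\mapsto\operatorname{Res}(\mathcal S)\vee\mathcal G_T$ is a bijection from pairs consisting of an $\Omega$-semibrick and a set of cyclic threads onto the finitely generated resolving subcategories. The image of $(\mathcal S,T)$ has exactly $|\mathcal S|+|T|$ lower covers in the lattice of resolving subcategories.
2. The completely join-irreducible resolving subcategories are, without repetition, the $\operatorname{Res}(X)$ with $X$ an $\Omega$-brick and the $\mathcal G_{\{\theta\}}$ with $\theta$ a cyclic thread. Every resolving subcategory is a join of these.

If $A$ is representation-finite, part 1 classifies all resolving subcategories. For a gentle tree, every non-projective indecomposable is directing and hence an $\Omega$-brick, so part 2 recovers the join-irreducibility theorem of [DS1]. Section 6 shows that the formulation in [DS1] fails beyond trees.

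For a type $D$, let $\mathcal E_D$ consist of the modules whose string summands have all their ends in $D$. Let $\mathbb L_D$ be the interval of resolving subcategories $\mathcal R$ with $\Omega\mathcal E_D\subseteq\mathcal R\subseteq\mathcal E_D$. Write $\operatorname{Sub}$ for closure under submodules.

**Theorem C.** The finitely many intervals $\mathbb L_D$ cover the lattice of resolving subcategories. For each $D$ there are an explicit gentle algebra $A_D$ and an exact full embedding $\mathcal E_D\subseteq\operatorname{mod}A_D$ with the following properties.

1. The map $\mathcal R\mapsto\operatorname{Sub}\mathcal R$ embeds $\mathbb L_D$ into the lattice of torsion-free classes of $A_D$, preserving non-empty meets and joins.
2. The members of $\mathbb L_D$ are exactly the categories $\mathcal F\cap\mathcal E_D$, where $\mathcal F$ is a torsion-free class of $A_D$ containing the image of $A$.

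Chan and Demonet [CD] classified the torsion classes of gentle algebras. Together with their result, Theorem C describes all resolving subcategories, finitely generated or not.

**Credit for ideas.** Theorem B is modelled on the role of bricks for torsion classes [As, BCZ, DIRRT]. Its orthogonality conditions are those of simple-minded collections [KY]. Subdivision of arrows, used to define $A_D$, also occurs in [CL]. Lemmas 2 and 6 are in essence known, and are proved for completeness.

## 2. Preliminaries

Over any algebra, an exact sequence $0\to L\to M\to N\to0$ gives by pullback an exact sequence
$$0\to\Omega N\to L\oplus P\to M\to0\tag{1}$$
with $P$ projective. So in the definition of a resolving subcategory, closure under kernels of epimorphisms may be replaced by closure under $\Omega$.

**Lemma 1.** The following hold over any algebra.

(a) $\operatorname{Res}(\mathcal X)$ consists of the summands of modules filtered by projectives and modules $\Omega^iX$ with $X\in\mathcal X$, $i\ge0$. Moreover $\Omega\operatorname{Res}(\mathcal X)\subseteq\operatorname{Res}(\Omega\mathcal X)$.

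(b) If $\operatorname{pd}X<\infty$ and $X\in\operatorname{Res}(\mathcal Y\cup\{\Omega X\})$, then $X\in\operatorname{Res}(\mathcal Y)$.

*Proof.* Part (a) follows from the preceding remark and the horseshoe lemma. In (b), part (a) gives $\Omega^iX\in\operatorname{Res}(\mathcal Y\cup\{\Omega^{i+1}X\})$ for all $i$. Since $\Omega^iX=0$ for large $i$, descending induction finishes the proof. ∎

Now let $A$ be gentle. Write $M_s$ and $P_s$ for the space of $M$ and the indecomposable projective at the vertex of the side $s$. Along each thread, a module is a complex of vector spaces. Put
$$H_s(M)=\ker d_s/\operatorname{im}d_{s-1},\qquad h_s(M)=\dim H_s(M),$$
where missing arrows act as zero. Short exact sequences of modules give long exact homology sequences along threads. The number $h_s(M(w))$ counts the ends of $w$ with side $s$, and band modules have zero homology. Both ends of an indecomposable projective are terminal.

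Put $U_s=P_s/Ad_s$, with $U_s=P_s$ if $s$ is terminal. The word of $U_s$ is the maximal directed path leaving the vertex of $s$ through its other side. It has one end at $s$, and its other end is terminal. For non-terminal $s$ we have $Ad_s\cong U_{s+1}$, which gives
$$0\to U_{s+1}\to P_s\to U_s\to0.\tag{2}$$
The radical of $U_s$ embeds in $P_s$. Splicing the sequences (2) gives
$$\operatorname{Hom}(U_s,M)=\ker d_s,\qquad \operatorname{Ext}^i(U_s,M)=H_{s+i}(M)\quad(i\ge1).\tag{3}$$
The last group is zero if $s+i$ does not exist. If $H_s(M)=0$, every map $U_s\to M$ factors through $P_{s-1}$, or is zero if $s-1$ does not exist.

**Lemma 2.** Up to projective summands, $\Omega M\cong\bigoplus_{s\text{ non-terminal}}U_{s+1}^{\,h_s(M)}$.

*Proof.* Tensoring the start of the standard bimodule resolution of $A$ (see [Ba]) with $M$ gives an exact sequence
$$\bigoplus_sP_{s+2}\otimes M_s\xrightarrow{\ \partial\ }\bigoplus_sP_{s+1}\otimes M_s\to\bigoplus_{v\in Q_0}P_v\otimes M_v\to M\to0.$$
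Undefined terms are omitted, and $\partial(p\otimes m)=pd_{s+1}\otimes m+p\otimes d_sm$. Thus $\operatorname{coker}\partial$ is $\Omega M$ up to projective summands. It depends only on the complexes along the threads, and does so additively.

Decompose these complexes into stalks $k$ and complexes $k\xrightarrow{1}k$. A stalk at $s$ contributes $U_{s+1}$, or zero if $s$ is terminal. A complex $k\to k$ at $s,s+1$ contributes $P_{s+1}$. ∎

Hence every submodule of a projective is a direct sum of projectives and modules $U_{s+1}$. Also, $\operatorname{pd}M<\infty$ exactly when $M$ has no homology on cyclic threads.

For a type $D$ we have $\mathcal E_D=\{M: H_s(M)=0\text{ for all }s\notin D\}$. This category is resolving by the long exact sequence, since the complement of $D$ is closed under $s\mapsto s-1$. Put
$$G_D=A\oplus\bigoplus_{s\in D\text{ non-terminal}}U_{s+1}.$$
By Lemma 2 and (2), $\mathbb L_D$ consists of the resolving $\mathcal R$ with $G_D\in\mathcal R\subseteq\mathcal E_D$. For the same reason, if $D=D(\mathcal X)$ then
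$$\operatorname{Res}(G_D)=\operatorname{Res}(\Omega\mathcal X)\qquad\text{and}\qquad\operatorname{Res}(\mathcal X)\in\mathbb L_D.\tag{4}$$

## 3. Reduction to torsion-free classes

### The algebra $A_D$

Fix a type $D$. An *entry* is a side $s\in D$ such that $s-1$ exists and is not in $D$. For each entry $s$, modify the quiver as follows.

- Add a vertex $c_s$ with sides $s'$ and $s''$.
- If $s$ is non-terminal, move the source of its outgoing arrow to $s''$.
- Add an arrow $s\to s'$.

So the old arrow $d_s$, if it exists, is subdivided by $c_s$. The new system of sides defines a gentle algebra $B=A_D$. It is finite-dimensional, since arbitrarily long non-zero paths would contract to such paths in $A$.

Call a side of $B$ *frozen* if it is an old side outside $D$, an entry $s$, or one of the sides $s'$. The frozen sides form a union of threads of $B$. The only frozen terminal sides are the $s'$, and all other frozen sides lie at old vertices.

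Let $\mathcal E\subseteq\operatorname{mod}B$ consist of the modules with no homology at frozen sides. If two terms of a short exact sequence lie in $\mathcal E$, so does the third.

For an $A$-module $M$, define a $B$-module $\widetilde M$ by placing $M_s/\operatorname{im}d_{s-1}$ at $c_s$, with the quotient map and the map induced by $d_s$. This functor is left adjoint to the exact restriction functor, which forgets the new vertices and composes the two halves of each subdivided arrow. So it is right exact and sends $P_v$ to the projective $B$-module at $v$.

Exactness of a $B$-module at $s$ and $s'$ says that its space at $c_s$ is $\operatorname{coker}d_{s-1}$. Hence the two functors restrict to inverse equivalences $\mathcal E_D\simeq\mathcal E$. Both equivalences are exact. Indeed, if $0\to L\to M\to N\to0$ is exact in $\mathcal E_D$, the kernel of the epimorphism $\widetilde M\to\widetilde N$ lies in $\mathcal E$ and restricts to $L$.

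We identify $\mathcal E_D$ with $\mathcal E$. In the rest of this section, $P_t$, $U_t$ and $\operatorname{Sub}$ refer to $B$. We need two observations.

**(O1)** If $t$ is frozen, the frozen homology of $U_t$ is one-dimensional, spanned by its generator at $t$.

The other end of $U_t$ is terminal. If its side were $s'$, then either $t=s''$ or an arrow would enter $s''$. Neither is possible.

**(O2)** If $t$ is not frozen and has an incoming arrow, then $U_t\in\operatorname{add}G_D$.

Such a $t$ is an old side, is not an entry, and has its predecessor in $A$ lying in $D$. By right exactness, $U_t$ is the image of the $A$-module of the same name.

### Completions

Let $\mathcal Z$ be the class of $B$-modules filtered by modules $U_u$ with $u$ frozen and non-terminal. By (3),
$$\operatorname{Ext}^i_B(\mathcal Z,\mathcal E)=0\qquad(i\ge1).\tag{5}$$

Every map from $Z\in\mathcal Z$ to $M\in\mathcal E$ factors through $\operatorname{add}A$. For $Z=U_u$, this was noted after (3). In general, take a proper step $Z'\subset Z$ of the filtration and, by induction, factor the restricted map through some $P\in\operatorname{add}A$. Extend $Z'\to P$ to $Z$ using (5), and subtract. The remaining map factors through $Z/Z'$, where induction applies again.

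A *completion* of a $B$-module $N$ is an exact sequence
$$0\to N\to N^\sharp\to Z\to0\qquad\text{with }N^\sharp\in\mathcal E,\ Z\in\mathcal Z.$$

**Lemma 3.** Every $N\in\operatorname{Sub}\mathcal E$ has a completion. For any completion and any $M\in\mathcal E$, restriction gives an isomorphism
$$\underline{\operatorname{Hom}}_A(N^\sharp,M)\cong\operatorname{Hom}_B(N,M)\big/\{\text{maps factoring through }\operatorname{add}A\}.$$
In particular, $N^\sharp$ is unique up to summands in $\operatorname{add}A$.

*Proof.* If a frozen side $t$ has no predecessor, then $d_t$ is injective on modules in $\mathcal E$, so $H_t(N)=0$.

Choose cycles representing a basis of the frozen homology of $N$. By (3) and (O1), they define a map
$$V=\bigoplus_{t\text{ frozen}}U_t^{h_t(N)}\longrightarrow N$$
that is an isomorphism on frozen homology. Summing the sequences $0\to U_t\to P_{t-1}\to U_{t-1}\to0$ gives $0\to V\to P\to Z\to0$, with $P\in\operatorname{add}A$ and $Z\in\mathcal Z$. The pushout along $V\to N$ gives exact sequences
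$$0\to N\to N^\sharp\to Z\to0,\qquad 0\to V\to N\oplus P\to N^\sharp\to0.\tag{6}$$
The long exact sequence of the second shows that $N^\sharp\in\mathcal E$.

For any completion, restriction of maps is surjective by (5). Suppose that $f\colon N^\sharp\to M$ restricts to a map factoring through $P'\in\operatorname{add}A$. Extending $N\to P'$ to $N^\sharp$ and subtracting, we may assume $f|_N=0$. Then $f$ factors through $Z$, hence through $\operatorname{add}A$. This proves the isomorphism. Uniqueness follows from Yoneda's lemma in the stable category of $\mathcal E_D$. ∎

**Proposition 4.** Let $\mathcal R\in\mathbb L_D$.

(a) $\operatorname{Sub}\mathcal R\cap\mathcal E=\mathcal R$.

(b) For $N\in\operatorname{Sub}\mathcal E$, we have $N\in\operatorname{Sub}\mathcal R$ if and only if $N^\sharp\in\mathcal R$.

(c) $\operatorname{Sub}\mathcal R$ is a torsion-free class of $B$.

*Proof.* (a) Let $N\subseteq M$ with $N\in\mathcal E$ and $M\in\mathcal R$. Then $M/N\in\mathcal E$, so its syzygy over $A$ lies in $\mathcal R$. By (1), $N\in\mathcal R$.

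(b) One direction is clear. For the other, first let $K$ be a submodule of a module in $\operatorname{add}A$. Apply Lemma 2 to $B$, noting that the projective at $c_s$ is $U_{s'}$. It shows that $K$ is a direct sum of modules in $\operatorname{add}A$ and modules $U_t$, where $t$ has an incoming arrow. If $t$ is frozen, then $U_t\subseteq P_{t-1}$ is a completion. Otherwise $U_t\in\mathcal R$ by (O2), and it is its own completion. Thus $K^\sharp\in\mathcal R$.

Now let $N\subseteq M\in\mathcal R$. Extend the inclusion to a map $N^\sharp\to M$, and choose an epimorphism $P\to M$ with $P\in\operatorname{add}A$. Put
$$K=\ker(N\oplus P\to M),\qquad K'=\ker(N^\sharp\oplus P\to M).$$
Then $K$ embeds in $P$, $K'$ lies in $\mathcal E$, and $K'/K\cong N^\sharp/N\in\mathcal Z$. So $K'$ is a completion of $K$, and $K'\in\mathcal R$ by the previous paragraph. The module $N^\sharp\oplus P$ is an extension of $M$ by $K'$. Hence $N^\sharp\in\mathcal R$.

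(c) We must show closure under extensions. Let $0\to N_1\to N\to N_2\to0$ be exact with $N_1,N_2\in\operatorname{Sub}\mathcal R$. Pushing out embeds $N$ in an extension $W$ of $N_2$ by $N_1^\sharp$. By (5) with $i=2$, the map
$$\operatorname{Ext}^1_B(N_2^\sharp,N_1^\sharp)\to\operatorname{Ext}^1_B(N_2,N_1^\sharp)$$
is surjective. So $W$ embeds in an extension of $N_2^\sharp$ by $N_1^\sharp$. That extension lies in $\mathcal R$ by (b). ∎

If $\mathcal F$ is a torsion-free class of $B$ containing $A$, then $\mathcal F\cap\mathcal E$ is resolving. It also contains $G_D$, because for non-terminal $s\in D$ the sequence (2) of $A$-modules lies in $\mathcal E_D$. Hence $\mathcal F\cap\mathcal E\in\mathbb L_D$.

Write $\mathsf F(\mathcal Y)$ for the smallest torsion-free class of $B$ containing $\mathcal Y$.

**Corollary 5.** For $\mathcal X\subseteq\mathcal E$ we have $\operatorname{Sub}\operatorname{Res}(\mathcal X\cup\{G_D\})=\mathsf F(\mathcal X\cup\{A\})$. If $D=D(\mathcal X)$, then
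$$\operatorname{Res}(\mathcal X)=\mathsf F(\mathcal X\cup\{A\})\cap\mathcal E.$$

*Proof.* In the first equality, the preceding remark gives $\subseteq$ and Proposition 4(c) gives $\supseteq$. The second equality follows from (4) and Proposition 4(a). ∎

*Proof of Theorem C.* The intervals cover the lattice by (4). Proposition 4(a,c) and the remark before Corollary 5 give the embedding and part 2. Meets are intersections, so Proposition 4(b) shows that they are preserved. Corollary 5 shows that joins are preserved. ∎

## 4. Proof of Theorem A

Let $\mathcal Y$ be a set of indecomposables over a gentle algebra. A *piece* is a string isomorphic to a bottom subword of the word of a member of $\mathcal Y$. A *plain tiling* cuts a word into pieces, with no further condition.

We use the following consequence of the description of morphisms in [CB, Kr]. If $M,N$ are indecomposable and $\operatorname{Hom}(M,N)\neq0$, then one of the following holds:

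- a finite top subword of the word of $M$ is isomorphic to a bottom subword of the word of $N$;
- $M$ and $N$ are band modules with the same $b$ and $\lambda$.

**Lemma 6** (compare [CD]). Let $\mathcal F=\mathsf F(\mathcal Y)$. Then $M(w)\in\mathcal F$ if and only if $w$ has a plain tiling. Also, $M(b,\lambda,n)\in\mathcal F$ if and only if some $M(b,\lambda,m)$ lies in $\mathcal Y$, or $b$ has a periodic plain tiling with cuts in both directions.

*Proof.* Let $M(b)$ be the infinite-dimensional module whose basis is the set of positions of $b$. It is free of finite rank over $k[x^{\pm1}]$, where $x$ is the minimal shift, and
$$M(b,\lambda,n)=M(b)/(x-\lambda)^nM(b).$$
For fixed $b$ and $\lambda$, a torsion-free class containing one of these modules contains all of them. If $u$ is a finite bottom subword of $b$, the submodule $M(u)$ meets $(x-\lambda)^nM(b)$ trivially for large $n$. So such a torsion-free class also contains $M(u)$. In particular, the module of every piece lies in $\mathcal F$.

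Every non-zero module in $\mathcal F$ has a non-zero map to a member of $\mathcal Y$, since it is filtered by submodules of members of $\mathcal Y$.

*Strings.* Cutting one letter expresses $M(w)$ as an extension of two string modules. So tiled strings lie in $\mathcal F$. Conversely, if $M(w)\in\mathcal F$, some top subword of $w$ is a piece. Removing it leaves at most two bottom subwords. Their modules lie in $\mathcal F$, so they are tiled by induction on length.

*Bands.* Suppose $b$ has an $x^r$-invariant tiling with cuts in both directions. The $x^r$-orbits of two opposite cuts divide $b$ into alternating translates of a top subword $u$ and a bottom subword $w$. Both are tiled. The module $M(b)/(x^r-\lambda^r)M(b)$ is an extension of $M(u)$ by $M(w)$, so it lies in $\mathcal F$. It contains $M(b,\lambda,1)$. Hence all $M(b,\lambda,n)$ lie in $\mathcal F$.

Conversely, suppose $M(b,\lambda,n)\in\mathcal F$ and no $M(b,\lambda,m)$ lies in $\mathcal Y$. Then some finite top subword $u$ of $b$ is a piece. For large $r$, its $x^r$-translates are separated by the translates of a non-empty bottom subword $w$. By the first paragraph $M(w)\in\mathcal F$, so $w$ is tiled. This gives a periodic tiling of $b$, in which the two cuts next to $u$ point in opposite directions. ∎

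*Proof of Theorem A.* Take $D=D(\mathcal X)$, and let $w$ be the word of an indecomposable $M\in\mathcal E_D$. The word $\widetilde w$ of $\widetilde M$ is obtained as follows. Whenever an entry $s$ at a position $z$ is not used by the letter $d_{s-1}$, insert a new position labelled $c_s$ that receives a letter from $z$. We say that it is *attached* to $z$. It either subdivides a letter $d_s$ or lengthens an end. Band parameters are unchanged, and $\widetilde w$ has no frozen end.

Let $\mathcal Y$ consist of the $B$-modules corresponding to $\mathcal X$ and to the indecomposable projective $A$-modules. By Corollary 5 and Lemma 6, it suffices to convert plain tilings of $\widetilde w$ into $\mathcal X$-tilings of $w$, and conversely.

*From $\widetilde w$ to $w$.* Delete the new positions from each tile and discard empty tiles. A bottom subword of $\widetilde y$ becomes a bottom subword of $y$, so only $(\ast)$ needs checking.

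Let a cut $\alpha$ with source side outside $D$ point into a tile. Then $\alpha$ is not subdivided, and its target side $t$ is frozen. The corresponding end of the piece in $\widetilde y$ has side $t$, so it is not an end of $\widetilde y$. Since the piece is bottom, it continues by the unique arrow entering $t$, which is $\alpha$.

*From $w$ to $\widetilde w$.* Let a tile $u$ be isomorphic to $u'\subseteq y$ as in the definition. The positions of $u'$, together with all new positions attached to them, form a bottom subword $u^*$ of $\widetilde y$.

A new position of $u^*$ either subdivides a letter of $u'$, or comes from an end of $y$ at an entry $s$. In the second case, $(\ast)$ says that $w$ does not use $d_{s-1}$ at the corresponding position. So in both cases $\widetilde w$ has the corresponding new position. Thus $u^*$ is isomorphic to a subword of $\widetilde w$ consisting of $u$ and some new positions attached to $u$.

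These subwords are disjoint and cover all old positions. Make each remaining position $c_s$ a tile by itself. This is a piece: by the minimality of $D(\mathcal X)$, the entry $s$ is the side of an end of some word $y$ belonging to $\mathcal X$ or to a projective, and then $\widetilde y$ ends in a sink labelled $c_s$.

For bands, both constructions can be carried out periodically. A letter of $w$ is cut exactly when it, or one of its halves, is cut in $\widetilde w$. So the set of directions of the cuts is preserved. ∎

## 5. Proof of Theorem B

### Uniqueness and lower covers

The next proposition holds over every finite-dimensional algebra. We use the standard fact that $\underline{\operatorname{Hom}}(X,-)$ sends a short exact sequence to a sequence that is exact in the middle.

**Proposition 7.** Let $\mathcal S=\{X_1,\dots,X_r\}$ be an $\Omega$-semibrick and $\mathcal R=\operatorname{Res}(\mathcal S)$. Then $\mathcal R$ determines $\mathcal S$. The maximal proper resolving subcategories of $\mathcal R$ are the $r$ distinct categories
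$$\mathcal R_i=\{M\in\mathcal R:\underline{\operatorname{Hom}}(X_i,M)=0\},$$
and every proper resolving subcategory of $\mathcal R$ lies in one of them.

*Proof.* Put $\mathcal N=\operatorname{Res}(\Omega\mathcal S)=\operatorname{Res}(\Omega\mathcal R)$. By Lemma 1(a), $\underline{\operatorname{Hom}}(X_i,\mathcal N)=0$.

For a map $f\colon L\to M$, let $K(f)$ be the kernel of an epimorphism $(f,\pi)\colon L\oplus P\to M$ with $P$ projective. Up to projective summands, it depends only on the stable class of $f$. Given composable maps $f,g$, we can add projectives to make both surjective. This gives, up to projective summands, an exact sequence
$$0\to K(f)\to K(gf)\to K(g)\to0.\tag{7}$$

*Claim.* If $M\in\mathcal R$ and $f\colon X_i\to M$ is stably non-zero, then $K(f)\in\mathcal N$.

Adding a summand $M'$ to the target adds $\Omega M'$ to $K(f)$. So we may assume that $M$ is filtered as in Lemma 1(a), and we induct on the number of factors.

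If there is one factor, orthogonality forces $M=X_i$ and makes $f$ invertible, so $K(f)$ is projective. Otherwise take an exact sequence
$$0\to M'\xrightarrow{\iota}M\xrightarrow{g}M''\to0$$
in which $M'$ and $M''$ have shorter filtrations. Here $K(g)=M'$ and $K(\iota)=\Omega M''$.

- If $gf$ is stably non-zero, then $K(gf)\in\mathcal N$ by induction. Apply (1) to (7). Since $\Omega M'\in\mathcal N$, we get $K(f)\in\mathcal N$.
- Otherwise $f=\iota f'$ stably, with $f'$ stably non-zero. By (7), $K(f)$ is an extension of $\Omega M''$ by $K(f')$, and both lie in $\mathcal N$.

This proves the claim.

Each $\mathcal R_i$ contains $\mathcal N$ and is closed under summands and extensions, so it is resolving. It contains $X_j$ exactly when $j\ne i$. Hence the $\mathcal R_i$ are proper and pairwise incomparable.

Suppose a resolving $\mathcal R'\subseteq\mathcal R$ lies in no $\mathcal R_i$. For each $i$ there is a stably non-zero map from $X_i$ to a module in $\mathcal R'$. The claim gives $X_i\in\operatorname{Res}(\mathcal R'\cup\Omega\mathcal S)$. Lemma 1(b), applied to $\bigoplus X_i$, then gives $\mathcal R'=\mathcal R$.

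Finally, let $\mathcal S'$ be another $\Omega$-semibrick generating $\mathcal R$, and take $Y\in\mathcal S'$. The functor $\underline{\operatorname{Hom}}(Y,-)$ vanishes on $\mathcal N$ but not on $\mathcal R$. So there is a stably non-zero map $g\colon Y\to X_i$ for some $i$. Symmetrically, there is a stably non-zero $f\colon X_i\to Y'$ with $Y'\in\mathcal S'$.

By the claim, $\underline{\operatorname{Hom}}(Y,K(f))=0$, so $fg$ is stably non-zero. Thus $Y'=Y$ and $fg$ is invertible, which gives $Y\cong X_i$. By symmetry, $\mathcal S'=\mathcal S$. ∎

### Existence

**Proposition 8.** If $A$ is gentle and $\operatorname{pd}X<\infty$, then $\operatorname{Res}(X)$ is generated by an $\Omega$-semibrick.

*Proof.* Put $\mathcal R=\operatorname{Res}(X)$ and use Section 3 with $D=D(X)$. Let $\mathcal N=\operatorname{Res}(\Omega X)$, which equals $\operatorname{Res}(G_D)$ by (4). For $N\in\operatorname{Sub}\mathcal E$, put
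$$\langle N\rangle=\operatorname{Res}(N^\sharp\oplus G_D).$$
By Proposition 4(b), this is the smallest $\mathcal R'\in\mathbb L_D$ with $N\in\operatorname{Sub}\mathcal R'$.

Since $\langle X\rangle=\mathcal R$, we can choose $Y\in\operatorname{Sub}\mathcal E$ of least dimension with $\langle Y\rangle=\mathcal R$. No proper submodule $Y'\subset Y$ satisfies $Y\in\operatorname{Sub}\langle Y'\rangle$, since that would give $\langle Y'\rangle=\langle Y\rangle$. Each $\operatorname{Sub}\langle Y'\rangle$ is closed under extensions. We draw three conclusions.

(i) $\operatorname{Hom}_B(Y,\operatorname{Sub}\mathcal N)=0$. For a non-zero such map $f$, both $\ker f$ and $\operatorname{im}f$ would lie in $\operatorname{Sub}\langle\ker f\rangle$, and so would $Y$.

(ii) $\operatorname{End}_B(Y)\cong k^r$ for some $r\ge0$. If $f\ne0$ and $f^2=0$, then $\operatorname{im}f\subseteq\ker f$, which gives the same contradiction. So $\operatorname{End}_B(Y)$ has no non-zero nilpotent element.

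(iii) $\operatorname{Hom}_B(Y,\mathcal Z)=0$. Let $f\colon Y\to U_u$ be non-zero, with $u$ frozen and non-terminal. The radical of $U_u$ embeds in $P_u\in\operatorname{add}A$, so $f$ is surjective by (i). Then $Y^\sharp$ is also a completion of $\ker f$. Hence $\langle\ker f\rangle=\langle Y\rangle$, a contradiction.

By (i) and Lemma 3,
$$\underline{\operatorname{Hom}}_A(Y^\sharp,M)\cong\operatorname{Hom}_B(Y,M)\qquad\text{for all }M\in\mathcal E.$$
This vanishes for $M\in\mathcal N$. By (iii), every map $Y\to Y^\sharp$ has image in $Y$. So restriction is an algebra isomorphism $\underline{\operatorname{End}}_A(Y^\sharp)\cong\operatorname{End}_B(Y)\cong k^r$.

Since $Y^\sharp\in\mathcal R$, it has finite projective dimension, and $\Omega^mY^\sharp\in\mathcal N$ for $m\ge1$. Its non-projective indecomposable summands therefore form an $\Omega$-semibrick. Finally, $X\in\langle Y\rangle=\operatorname{Res}(Y^\sharp\oplus\Omega X)$, so $\mathcal R=\operatorname{Res}(Y^\sharp)$ by Lemma 1(b). ∎

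### Cyclic threads

We now work over $A$. Let $\mathcal P$ be the category of modules of finite projective dimension. The modules $U_s$ on cyclic threads are the non-projective indecomposable Gorenstein projectives [Ka]. The next result parallels the Dao–Takahashi decomposition for complete intersections [DT], and its proof uses approximations in the style of [AB].

**Proposition 9.** The map $(\mathcal R',T)\mapsto\mathcal R'\vee\mathcal G_T$ is a poset isomorphism
$$\{\text{resolving }\mathcal R'\subseteq\mathcal P\}\times\{\text{sets of cyclic threads}\}\longrightarrow\{\text{resolving subcategories}\}.$$
The category $\mathcal R'\vee\mathcal G_T$ is finitely generated if and only if $\mathcal R'$ is.

*Proof.* Let $T(\mathcal R)$ be the set of cyclic threads contained in $D(\mathcal R)$. We show that the order-preserving map $\mathcal R\mapsto(\mathcal R\cap\mathcal P,T(\mathcal R))$ is the inverse.

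Let $\mathcal R$ be resolving and $T=T(\mathcal R)$. By (4), $\mathcal G_T\subseteq\mathcal R$. For $M\in\mathcal R$, perform the pushout (6) over $A$, with the sides on cyclic threads in place of the frozen sides. The analogue of (O1) holds because no such side is terminal. We obtain exact sequences
$$0\to M\to M^\natural\to Z\to0,\qquad0\to V\to M\oplus P\to M^\natural\to0$$
with $V,Z\in\mathcal G_T$ and $M^\natural\in\mathcal P$. Hence $M^\natural\in\mathcal R$ and $M\in\operatorname{Res}(M^\natural)\vee\mathcal G_T$. Therefore $\mathcal R=(\mathcal R\cap\mathcal P)\vee\mathcal G_T$. If $\mathcal R=\operatorname{Res}(M)$, we also get
$$\mathcal R=\operatorname{Res}(M^\natural)\vee\mathcal G_T.\tag{8}$$

Conversely, let $\mathcal R=\mathcal R'\vee\mathcal G_T$ with $\mathcal R'\subseteq\mathcal P$ resolving. By (4), taking the resolving closure does not change the type, so $T(\mathcal R)=T$. It remains to show that $\mathcal R\cap\mathcal P\subseteq\mathcal R'$.

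Let $\mathcal W=\{Z:\operatorname{Ext}^i(Z,\mathcal P)=0\text{ for all }i\ge1\}$. By (3), it contains $U_s$ for every $s$ on a cyclic thread. Let $\mathcal C$ consist of the modules that embed in a module of $\mathcal R'$ with cokernel in $\mathcal W$. It contains $\mathcal R'$, and it contains these $U_s$ by (2).

The class $\mathcal C$ is closed under extensions. Indeed, let $C_i\subseteq N_i$ be such embeddings for $i=1,2$. As in Proposition 4(c), the vanishing of $\operatorname{Ext}^2(N_2/C_2,N_1)$ embeds any extension of $C_2$ by $C_1$ in an extension of $N_2$ by $N_1$. The cokernel is an extension of $N_2/C_2$ by $N_1/C_1$, so it lies in $\mathcal W$.

By Lemma 1(a), every $M\in\mathcal R$ is therefore a summand of some $C\subseteq N\in\mathcal R'$ with $N/C\in\mathcal W$. If $M\in\mathcal P$, the projection $C\to M$ extends to $N$. Then $M$ is a summand of $N$, so $M\in\mathcal R'$.

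The assertion about finite generation follows from (8) and injectivity, since $\mathcal G_T$ is finitely generated. ∎

*Proof of Theorem B.* Propositions 7, 8 and 9 give the bijection and the number of lower covers. They also show that every proper resolving subcategory of $\operatorname{Res}(\mathcal S)\vee\mathcal G_T$ lies in a lower cover. So this category is completely join-irreducible exactly when $|\mathcal S|+|T|=1$.

Every resolving subcategory is the join of its finitely generated resolving subcategories. Hence a completely join-irreducible one is finitely generated. By part 1, every finitely generated one is a join of the categories listed in part 2. ∎

## 6. Two examples

**An indecomposable whose closure is not join-irreducible.** Take arrows
$$c\colon1\to2,\quad p\colon2\to3,\quad q\colon3\to2,\quad a\colon2\to4,\quad f\colon4\to5,$$
with relations $ac=pq=0$, composing from right to left. This gentle algebra has no bands and no cyclic threads. So it is representation-finite and has finite global dimension. Consider the string modules
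$$X=(4\leftarrow2\to3\to2\leftarrow1),$$
$$X_1=(5\leftarrow4\leftarrow2\to3\to2\leftarrow1),\qquad X_2=(4\leftarrow2\to3\to2\to4\to5).$$
Both $D(X)$ and $D(X_1\oplus X_2)$ consist of the terminal sides and the source side of $f$. The tilings
$$X_1=[5]\leftarrow[4\leftarrow2\to3\to2\leftarrow1],\qquad X_2=[4]\leftarrow[2]\to[3\to2\to4\to5]$$
show that $X_1,X_2\in\operatorname{Res}(X)$. The tiling
$$X=[4]\leftarrow[2]\to[3\to2\leftarrow1]$$
shows that $X\in\operatorname{Res}(X_1\oplus X_2)$. Hence $\operatorname{Res}(X)=\operatorname{Res}(X_1)\vee\operatorname{Res}(X_2)$.

Both terms of this join are proper. The type $D(X_1)$ contains only terminal sides, so $X\notin\operatorname{Res}(X_1)$. For $\{X_2\}$, the only possible tile containing the vertex $1$ is the whole word of $P_1$, which is not a subword of $X$. So $X\notin\operatorname{Res}(X_2)$.

**The syzygy condition is needed.** Take arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\gamma\colon1\to3$, with $\beta\alpha=0$. The modules $X=(1\to3)$ and $Y=(1\to3\leftarrow2)$ are non-projective bricks of finite projective dimension, and $D(X)=D(Y)$.

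The word $X$ is bottom in $Y$, and $[1\to3]\leftarrow[2]$ is an $\{X\}$-tiling of $Y$. Hence $\operatorname{Res}(X)=\operatorname{Res}(Y)$. Only $X$ is an $\Omega$-brick: the simple module $S_2$ is a summand of $\Omega Y$, and the surjection $Y\to S_2$ is stably non-zero.
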